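# Projections which determine an $n$-knot up to mirror image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. We prove that every $n$-knot has a projection which determines it up to mirror image. In particular, there is a projection of a 2-knot which is not the projection of any unknotted 2-knot. This settles the dimension left open by Ogasa. For every $n\ge3$ we also construct knotted $n$-spheres whose projections have only double points and a connected singular point set.

## §1. Introduction and Main results

Every diagram of a classical knot can be unknotted by crossing changes. In higher dimensions, crossings cannot be chosen so freely. Some immersed 2-spheres in $\mathbb R^3$ do not lift to $\mathbb R^4$ at all ([5], [3]), and the lifting problem for surfaces is NP-complete [2]. In this paper we ask how much a projection remembers about the knot it came from.

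We first fix terminology. All manifolds and maps are smooth. An *$n$-knot* is an oriented submanifold of $\mathbb R^{n+1}\times\mathbb R$ which is PL homeomorphic to $S^n$. It is *unknotted* if it is isotopic to a round sphere.

Let $\pi:\mathbb R^{n+1}\times\mathbb R\to\mathbb R^{n+1}$ forget the last coordinate, and let $K$ be a closed oriented $n$-submanifold. If $\pi|_K$ is a self-transverse immersion, we call the oriented immersed hypersurface $P=\pi(K)$ the *projection* of $K$, and we call $K$ a *lift* of $P$. The *singular point set* of $P$ consists of the points with at least two preimages in $K$. The *mirror image* $K^*$ is the image of $K$ under reflection in the last coordinate. It has the same projection as $K$.

Ogasa [11] posed two problems.

**Problem 1.1.** Let $P$ be the projection of an $n$-knot diffeomorphic to $S^n$. Must $P$ have an unknotted lift?

**Problem 1.2.** Must it have one if its singular point set consists of double points?

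The main theorem of [11] answers both problems negatively for $n\ge3$. For $n\ge5$, Ogasa [12] found examples whose singular point set has only two components. The case $n=2$ was left open in [11]. Al Kharusi and Yashiro [1, Question 1.1] ask Problem 1.1 for surfaces of any genus and record it as unsettled. The partial results they list are all in the positive direction.

Our main theorem covers every dimension $n\ge2$ and every knot type.

**Theorem 1.3.** *Let $n\ge2$. Let $K$ be an $n$-knot or, more generally, a closed connected oriented $n$-submanifold of $\mathbb R^{n+2}$. Then there is a projection $P$ with the following properties.*

1. *Some lift of $P$ is isotopic to $K$.*
2. *Every lift of $P$ is isotopic to $K$ or to $K^*$.*

**Note.** The theorem is false for $n=1$, and the alternative $K^*$ cannot be removed.

Apply the theorem to the spun trefoil with any number of trivial handles attached. This surface and its mirror image have non-abelian groups. Hence we obtain:

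**Corollary 1.4.** *The answer to Problem 1.1 is negative for $n=2$. In every genus there is a projection of a surface-knot which has no unknotted lift.*

Our second theorem sharpens [11] and [12] among projections with only double points.

**Theorem 1.5.** *Let $n\ge3$. There are pairwise non-isotopic $n$-knots $K_m$ $(m\ge1)$, with projections $P_m$, having the following properties.*

1. *$K_m$ is diffeomorphic to the standard sphere.*
2. *The singular point set of $P_m$ consists of double points and is connected. It is diffeomorphic to $(S^1\times S^{n-2})\,\sharp\,(S^1\times S^{n-2})$.*
3. *$P_m$ has no unknotted lift.*

**Note.** Problem A of [12] asks whether an $n$-knot must be unknotted if its singular point set consists of double points and has at most two components. Theorem 1.5 answers this in the remaining dimensions $n=3,4$.

One component is the least possible number. If the projection is embedded, the complement of the knot is a homotopy circle. For $n\ge3$ such a knot is unknotted ([7], [8]).

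The projections of 2-knots in Corollary 1.4 must have triple points, for the following reason.

**Theorem 1.6 (essentially known).** *The answer to Problem 1.2 is affirmative for $n=2$.*

We claim no novelty for this statement. It goes back to Tanaka [15], who studied diagrams with only double points and showed, in any genus, that crossing changes can make the group infinite cyclic. A short direct proof is given in the Appendix.

Thus the answer to Problem 1.1 is negative exactly when $n\ge2$, and the answer to Problem 1.2 is negative exactly when $n\ge3$.

The construction in §2 is a local form of deform-spinning [9]. For $n=2$, its case (ii) is Roseman's saddle move [13] along a descendent disc (see [1]). The use of fingers to keep crossings alive was suggested by Coward's work [4] on classical diagrams. In §4 we borrow from [11] and [12] the idea of projecting a Seifert hypersurface by an immersion.

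## §2. Preliminaries for the proof of Theorem 1.3

Let $M$ be a closed connected $n$-manifold, $n\ge2$, and let $f:M\to\mathbb R^{n+1}$ be a self-transverse immersion. A *height function* for $f$ is a function $h:M\to\mathbb R$ such that $(f,h)$ is an embedding. We then call $(f,h)$ a *diagram*. Every lift of $P=f(M)$ is given by a height function, because the points of a lift correspond to the pairs consisting of a point of $P$ and a local sheet through it.

The set
$$D(f)=\{(x,y)\in M\times M\mid x\ne y,\ f(x)=f(y)\}$$
is a closed $(n-1)$-manifold. A *double component* of $(f,h)$ is a component of $D(f)$ on which $h(x)>h(y)$.

Two functions $g,h$ *agree* at $(x,y)\in D(f)$ if $g(x)-g(y)$ and $h(x)-h(y)$ have the same sign. For height functions, this depends only on the component of $(x,y)$. If two height functions agree everywhere, linear interpolation gives an isotopy between the two embeddings.

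**Definition 2.1.** Let $\varphi$ be a map from the set of double components of $(f,h)$ to that of $(f',h')$. We say that $(f',h')$ *controls* $(f,h)$ *via* $\varphi$ if the following hold.

- (a) The embeddings $(f',h')$ and $(f,h)$ are isotopic.
- (b) For each height function $g'$ for $f'$ there is a height function $g$ for $f$ such that $(f,g)$ is isotopic to $(f',g')$ and, for each double component $C$,
$$g\text{ agrees with }h\text{ on }C\iff g'\text{ agrees with }h'\text{ on }\varphi(C).$$

Control is transitive, and the maps $\varphi$ compose. The map $\varphi$ need not be onto. Thus $f'$ may have many new double components, but by (b) the choices made along them do not affect the knot type.

**Slices.** Stratify $P$ by the number of preimages. A *slice* is an embedded 2-disc $E\subset\mathbb R^{n+1}$ such that $E$ and $\partial E$ are transverse to all strata. Put $T=f^{-1}(E)$ and $\tau=f|_T$. Then $(\tau,h|_T)$ is a classical tangle diagram in $E$, possibly with closed components.

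Let $B$ be the unit ball of $\mathbb R^{n-1}$. A slice has arbitrarily thin tubular neighborhoods $E\times B$ in which
$$f^{-1}(E\times B)=T\times B,\qquad f(w,b)=(\tau(w),b).$$
They are obtained by integrating vector fields which are transverse to $E$ and tangent to all sheets.

**Movies.** A *movie* is an isotopy $(\tau_t,h_t):T\to E\times\mathbb R$, $0\le t\le1$, which starts at $(\tau,h|_T)$. We require that it realize, in a generic way, a finite sequence of planar isotopies and Reidemeister moves of types II and III in the interior of $E$. We also require it to be stationary for $t$ near $0$ and near $1$.

The crossings of a movie trace out the compact 1-manifold
$$\Gamma=\{(w,w',t)\mid w\ne w',\ \tau_t(w)=\tau_t(w')\}.$$
We call the movie *persistent* if every component of $\Gamma$ meets $\{t=1\}$. For example, a movie in which no crossings are cancelled is persistent.

Put $\lambda(b)=1-|b|^2$. For $0\le s\le1$, define an immersion $f_s$ by
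$$f_s(w,b)=(\tau_{s\lambda(b)}(w),\,b)\ \text{ on }T\times B,\qquad f_s=f\ \text{ elsewhere}.$$
Then $f_0=f$. We say that $f'=f_1$ is obtained by *spinning the movie*.

The immersion $f'$ is self-transverse. Away from $b=0$, this holds because $(w,t)\mapsto(\tau_t(w),t)$ is self-transverse and $\lambda$ is a submersion. Near $b=0$ we have $f'=\tau_1\times\mathrm{id}$.

**Lemma 2.2.** *Suppose that one of the following holds.*

- *(i) The movie is persistent.*
- *(ii) The tangle consists of two arcs with just two crossings, these crossings lie on different double components $C_1,C_2$, and the movie cancels them by a move of type II.*

*Then there is a height function $h'$ such that $(f',h')$ controls $(f,h)$ and the slice $E$ of $(f',h')$ shows the last diagram of the movie. As $\varphi(C)$ we may take the component through any chosen point of $C$ which does not lie over the interior of $E\times B$. In case (ii), $\varphi(C_1)=\varphi(C_2)$.*

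**Proof.** We first prove two claims.

**Claim 1.** *For each $(w,w',t)\in\Gamma$, all the points $((w,b),(w',b))$ with $\lambda(b)=t$ lie in one component of $D(f')$.*

If $n\ge3$, then $\lambda^{-1}(t)$ is connected, and the claim follows.

Let $n=2$. The part of $D(f')$ over $E\times B$ consists of two copies of $\Gamma$, one in $b\ge0$ and one in $b\le0$, glued along $t=1$. This proves the claim in case (i).

In case (ii), $C_1$ and $C_2$ are different circles. An arc is deleted from each, and the two remaining arcs are joined by one arc in $b>0$ and one in $b<0$. The result is a single circle. The same holds for the pairs taken in the opposite order. This proves Claim 1.

**Claim 2.** *Let $k_t$ be a smooth family of height functions for $\tau_t$. Let $u$ be a height function for $f$ or for $f'$ which agrees with $k_0$ at the double points over $E\times\partial B$. Then there is a smooth family $G_s$ of height functions for $f_s$ such that $G_s=u$ outside $T\times B$, and $G_s$ agrees with $k_{s\lambda(b)}(w)$ at all double points over $E\times B$.*

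Take a thin collar of the boundary of $E\times B$. Over this collar $f_s=f$ for all $s$, and $u$ agrees with $k_{s\lambda(b)}(w)$ at all double points. Let $\chi:\mathbb R^{n+1}\to[0,1]$ be supported in the interior of $E\times B$ and equal to $1$ on $E\times B$ minus the collar. Put
$$G_s=(\chi\circ f_s)\,k_{s\lambda(b)}(w)+(1-\chi\circ f_s)\,u .$$
The weight $\chi\circ f_s$ takes the same value at the two preimages of a double point. Hence $G_s$ has the required signs. This proves Claim 2.

Now apply Claim 2 with $k_t=h_t$ and $u=h$, and put $h'=G_1$. The function $G_0$ agrees with $h$ everywhere, and $(f_s,G_s)$ is an isotopy. This gives condition (a).

Next let $g'$ be any height function for $f'$. Fix $e\in\partial B$ and put $k_t(w)=g'(w,\sqrt{1-t}\,e)$. Since $\tau_t$ is stationary near $t=1$, we can make $k_t$ stationary there without changing any signs. The family is then smooth.

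Apply Claim 2 with $u=g'$, and put $g=G_0$. By Claim 1, $G_1$ agrees with $g'$ everywhere. Hence $(f,g)$ is isotopic to $(f',g')$.

Every double component $C$ has a point which is not over the interior of $E\times B$. At the two points of $M$ forming such a pair, we have $g=g'$ and $h=h'$. This gives condition (b).

Finally, in case (ii) the remaining parts of $C_1$ and $C_2$ are connected, and they are joined by a tube $S^{n-2}\times[0,1]$. So $\varphi(C_1)=\varphi(C_2)$. ∎

## §3. Proof of Theorem 1.3

The main step is the following.

**Proposition 3.1.** *Let $C,C'$ be double components of a diagram $(f,h)$. Then some diagram controls $(f,h)$ via a map $\varphi$ with $\varphi(C)=\varphi(C')$.*

A *bigon from $C$ to $C'$* is an embedded disc $\Omega\subset\mathbb R^{n+1}$ with two corners $p,p'$ and the following properties.

1. The points $p,p'$ are double points of $P$.
2. The two sides of $\Omega$ are $f(\alpha)$ and $f(\beta)$, where $\alpha,\beta$ are disjoint arcs in $M$. Their initial points form a pair $(x,y)\in C$ over $p$. Their terminal points form a pair $(x',y')\in C'$ over $p'$.
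3. At each corner there are coordinates in which the upper sheet is $\{x_1=0\}$, the lower sheet is $\{x_2=0\}$, and
$$\Omega=\{x_1\ge0,\ x_2\ge0,\ x_3=\dots=x_{n+1}=0\}.$$

The interior of $\Omega$ may meet $P$.

We will find a bigon, put it in a slice, empty it, and cancel its corners. Whenever we pass to a controlling diagram, we keep the names $f,h$ and write $C,C'$ for $\varphi(C),\varphi(C')$.

**Lemma 3.2.** *After passing to a controlling diagram, there is a bigon from $C$ to $C'$.*

**Proof.** Choose $(x,y)\in C$ and $(x',y')\in C'$ over distinct double points $p,p'$. Since $M$ is connected and $n\ge2$, there are disjoint embedded arcs $\alpha$ from $x$ to $x'$ and $\beta$ from $y$ to $y'$. We let their ends follow coordinate axes as in (3).

In general position, these arcs pass over finitely many singular points. The singular point set has dimension $n-1\ge1$, so we may assume that the points passed are all different. Then $\ell=f(\alpha)\cup f(\beta)$ is a simple closed curve with two corners.

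If $\ell$ is unknotted, it bounds an embedded disc, which can be made standard at the corners. This is always the case for $n\ge3$.

Let $n=2$. A finite sequence of crossing changes unknots $\ell\subset\mathbb R^3$, so it suffices to realize any one crossing change by passing to a controlling diagram.

A crossing change is described by an embedded disc $E$ which meets $\ell$ in a short properly embedded arc $\sigma$ and in one further transverse point $q$. The change consists of pushing a finger of $\sigma$ within $E$ past $q$. We may take $\sigma$ and $q$ off the singular point set. Rotate $E$ about $\sigma$ until it is transverse to $P$ along $\sigma$. Then perturb $E$ away from $\sigma$ so that it becomes a slice.

Now $\sigma$ is a strand of the tangle in $E$, and it has no crossings. Raise its interior above all other strands. Push a thin finger from it along a generic path through $q$, passing over every strand it meets. This movie only creates crossings, so it is persistent.

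Spin the movie in a thin neighborhood of $E$. By Lemma 2.2 (i) we obtain a controlling diagram, and we may take $\varphi(C)\ni(x,y)$ and $\varphi(C')\ni(x',y')$. On $\alpha\cup\beta$, the new immersion $f'$ differs from $f$ only by the finger. Hence $f'(\alpha)\cup f'(\beta)$ is the result of the given crossing change. ∎

**Lemma 3.3.** *If there is a bigon from $C$ to $C'$, then there is one which lies in the interior of a slice.*

**Proof.** We first make $\Omega$ transverse, along each side, to the sheet containing that side.

Trivialize the rank $n$ normal bundle of $f(\beta)$ so that the sheet containing $f(\beta)$ gives a constant hyperplane. Then $\Omega$ gives a path of lines, that is, a path in $\mathbb RP^{n-1}$. The lines transverse to the hyperplane form a contractible set, which contains both ends of the path. So the path determines an element
$$o(\beta)\in\pi_1(\mathbb RP^{n-1}).$$
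If $o(\beta)=0$, we can rotate $\Omega$ about $f(\beta)$, keeping it fixed near the corners, until it is transverse to this sheet. We define $o(\alpha)$ in the same way.

Use the coordinates (3) at $p$. Let $\psi$ be a diffeomorphism which rotates the $(x_2,x_3)$-plane through an angle depending only on the distance from $p$. We take this angle to be $j$ half turns near $p$, and zero outside a small ball.

The map $\psi$ preserves the upper sheet, and it fixes $f(\beta)$ pointwise. Hence $\psi(\Omega)$ is again a bigon from $C$ to $C'$, with the arc $\alpha$ now spiralling about $x$. Since the upper sheet is preserved, $o(\alpha)$ is unchanged. The element $o(\beta)$ changes by $j$ times a generator of the cyclic group $\pi_1(\mathbb RP^{n-1})$. So we can make $o(\beta)=0$.

The same operation at $p'$, with the roles of the sheets exchanged, makes $o(\alpha)=0$. We now rotate $\Omega$ about both sides into the transverse position.

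Enlarge $\Omega$ to a disc $E$ containing $\Omega$ in its interior, and perturb $E$ to a slice. Before the perturbation, $E$ was already transverse to the two sheets along the sides and to the singular point set at the corners. Hence the bigon survives a sufficiently small perturbation. ∎

**Lemma 3.4.** *Let $\Omega$ be a bigon in the interior of a slice. Then there is a persistent movie which carries its two corners to the corners of an empty bigon, with the same strand on top at both corners.*

Here *empty* means that the tangle meets the bigon only in its two sides.

**Proof.** Call the side $f(\alpha)$ the upper side $a$, and the side $f(\beta)$ the lower side $c$. We keep these names as the bigon changes.

*Step 1.* Take a small piece of the upper strand at $p$. Drag it along $c$ as a thin finger lying just above $c$, until its tip has passed all the crossings in the interior of $c$. Passing one crossing takes a move of type II which creates crossings, followed by a move of type III. The corner $p$ travels with the tip, and the bigon loses a thin strip. Afterwards the interior of $c$ has no crossings.

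*Step 2.* Apart from the sides, the tangle now meets $\Omega$ in immersed arcs with both ends on $a$, and in immersed closed curves. From each closed curve, push a finger over everything, along a generic path in $\Omega$, until it has crossed $a$. This only creates crossings. Afterwards the tangle meets $\Omega$, apart from the sides, only in arcs with both ends on $a$.

*Step 3.* Let $c'\subset\Omega$ be an arc which coincides with $c$ near the corners and otherwise runs close to $a$. Choose it so that the thin bigon between $a$ and $c'$ is crossed only by disjoint short arcs from $a$ to $c'$.

By Step 1, we can lower the interior of $c$ below all other strands. Then sweep $c$ to $c'$ underneath them. Do this generically and monotonically, so that each point between $c$ and $c'$ is passed exactly once.

The old crossings are unaffected. The crossings on the moving arc trace out a copy of the parts of the other strands which lie between $c$ and $c'$. By Step 2, each such part is an arc with its ends on $c'$. So, although crossings may cancel during this step, every component of their trace reaches the end of the step.

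*Step 4.* Push the short arcs out of the thin bigon across the corner $p$, one at a time. Each push is a move of type III. It is allowed because $c'$ is the lowest of the three strands involved. The bigon is now empty.

No crossings are cancelled in Steps 1, 2 and 4. Together with the observation in Step 3, this shows that the whole movie is persistent. The two corners survive throughout, with $a$ on top. ∎

**Proof of Proposition 3.1.** By Lemmas 3.2 and 3.3, we may assume that a slice $E$ contains a bigon from $C$ to $C'$. Spin the movie of Lemma 3.4 and apply Lemma 2.2 (i). Fix $e\in\partial B$, and define $\varphi(C)$ and $\varphi(C')$ by the points over $(p,e)$ and $(p',e)$.

Follow these two crossings along the radius from $e$ to $0$. We arrive at the corners of the empty bigon in $E\times\{0\}$. So these corners lie on $\varphi(C)$ and $\varphi(C')$.

If $\varphi(C)=\varphi(C')$, we are done. Otherwise, a small disc neighborhood of the empty bigon in $E$ is a slice to which Lemma 2.2 (ii) applies. That lemma identifies the two components. ∎

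To begin the proof of Theorem 1.3 we need an immersed projection.

**Theorem 3.5 (known; the compression theorem [14]).** *Let $K$ be a closed $n$-submanifold of $\mathbb R^q\times\mathbb R$, $q>n$, with a nowhere zero normal vector field. Then $K$ is isotopic to a submanifold whose projection to $\mathbb R^q$ is an immersion.*

**Proof of Theorem 1.3.** The normal bundle of $K$ is an oriented plane bundle with zero Euler class, so it is trivial. By Theorem 3.5 and a small perturbation, $K$ is isotopic to the image of a diagram $(f,h)$.

Suppose that $(f',h')$ controls $(f,h)$ via $\varphi$; initially we take the identity. If the image of $\varphi$ has more than one element, apply Proposition 3.1 to two of its elements. The composite map has a smaller image. After finitely many steps we may therefore assume that $\varphi$ is constant.

Put $P=f'(M)$. Property (1) is condition (a) of Definition 2.1.

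Let $(f',g')$ be any lift of $P$, and take $g$ as in condition (b). Since $\varphi$ is constant, $g$ agrees with $h$ on all double components or on none. In the first case $(f,g)$ is isotopic to $(f,h)$. In the second case it is isotopic to $(f,-h)$. Hence the given lift is isotopic to $K$ or to $K^*$. ∎

## §4. Proof of Theorem 1.5

Fix $n\ge3$ and $m\ge1$. We first construct a knot whose projection has two double components. We then join them.

Let $\Sigma_2$ be a round $(n-1)$-sphere in $\mathbb R^{n+1}$, with a closed tubular neighborhood $N_2\cong S^{n-1}\times D^2$. Take a great 2-sphere in $\Sigma_2$; for $n=3$ this is $\Sigma_2$ itself. It has a neighborhood with coordinates
$$(w,z,u)\in S^2\times\mathbb C\times\mathbb R^{n-3}$$
in which $\Sigma_2=\{z=0\}$ and $N_2=\{|z|\le2\}$.

Take disjoint discs $U_0,U_+,U_-\subset S^2$, each with an orientation preserving coordinate $\zeta$, $|\zeta|\le1$. Choose $v:S^2\to\mathbb C$ such that
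$$v=4\zeta\ \text{ on }U_0,\qquad v=4\zeta^m\ \text{ on }U_+,\qquad v=4\bar\zeta^{\,m+1}\ \text{ on }U_-,$$
and $|v|>3$ outside these discs. This is possible because the winding numbers $1$, $m$, $-(m+1)$ have sum zero.

Put $\xi=(z-v(w),u)\in\mathbb R^{n-1}$, and define
$$\Sigma_1=\{\xi=0\},\qquad N_1=\{|\xi|\le1\}\cong S^2\times D^{n-1}.$$
On $N_1\cap N_2$ we have $|v|\le3$, so this intersection lies over $U_0\cup U_+\cup U_-$. Over $U_0$, the functions $(z,\xi)$ are coordinates, and the intersection is the box $\{|z|\le2,\ |\xi|\le1\}$.

Choose $\eta:S^2\to\mathbb R$ with $\eta=0$ on $U_0$ and $\eta=\pm1$ on $U_\pm$. In $\mathbb R^{n+1}\times\mathbb R$, place $N_2$ at height $0$ and $N_1$ at height $\eta(w)$. They then meet exactly in the box over $U_0$. Let $V$ be their union, with the corner rounded by a curve in the $(|z|,|\xi|)$-plane. Thus $V$ is the plumbing of $N_1$ and $N_2$. Put $K=\partial V$ and $P=\pi(K)$.

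**Lemma 4.1.** *$K$ is diffeomorphic to $S^n$ and is not unknotted. Different values of $m$ give non-isotopic knots.*

**Proof.** The manifold $K$ is obtained from $\partial N_2=S^{n-1}\times S^1$ by surgery on a circle isotopic to $\{\mathrm{pt}\}\times S^1$. Every change of framing extends over the complementary $D^{n-1}\times S^1$. Hence $K$ is the standard sphere.

The Seifert hypersurface $V$ is homotopy equivalent to $S^2\vee S^{n-1}$. Its reduced homology is generated by the lifts of $\Sigma_1$ and $\Sigma_2$, which we denote by the same letters. The vertical direction is transverse to $V$. Let $\Sigma_i^+$ and $\Sigma_i^-$ be small upward and downward translates.

A linking number is the algebraic number of intersections of the two projections at which the first cycle is higher. With suitable orientations, the local intersection numbers of the projections of $\Sigma_1$ and $\Sigma_2$ over $U_0,U_+,U_-$ are $1$, $m$, $-(m+1)$. Therefore
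$$\operatorname{lk}(\Sigma_1^+,\Sigma_2)=m+1,\qquad\operatorname{lk}(\Sigma_1^-,\Sigma_2)=m.$$
For $n=3$ we also have $\operatorname{lk}(\Sigma_i^\pm,\Sigma_i)=0$, since each $\Sigma_i$ projects injectively.

Let $\widetilde X$ be the infinite cyclic cover of $S^{n+2}-K$, and put $\Lambda=\mathbb Z[t,t^{-1}]$. Since $H_1(V)=0$, the Mayer–Vietoris sequence identifies $H_2(\widetilde X)$ with the cokernel of
$$t\,i_+-i_-:H_2(V)\otimes\Lambda\to H_2(S^{n+2}-V)\otimes\Lambda,$$
where $i_\pm$ are the two push-off maps. By Alexander duality,
$$H_2(\widetilde X)\cong\begin{cases}\Lambda/((m+1)t-m)&(n\ge4),\\ \Lambda/((m+1)t-m)\oplus\Lambda/(mt-(m+1))&(n=3).\end{cases}$$
These modules are nonzero. Their orders determine $m$, even up to the substitution $t\mapsto t^{-1}$. ∎

**Lemma 4.2.** *The map $\pi|_K$ is a self-transverse immersion with only double points. The singular point set has two components $Q_+,Q_-$, each diffeomorphic to $S^1\times S^{n-2}$.*

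**Proof.** The hypersurfaces $\partial N_1$ and $\partial N_2$ are embedded. So the singular point set is the union of the two sets
$$Q_\pm=\{w\in U_\pm,\ |z|=2,\ |\xi|=1\},$$
and it consists of double points.

On $Q_\pm$ we have $1\le|v|\le3$, so $v$ is a local diffeomorphism there. Hence $(z,\xi)$ are local coordinates, and the two sheets are transverse.

Moreover, $(z,\xi):Q_\pm\to S^1\times S^{n-2}$ is a cyclic covering, of degree $m$ or $m+1$ respectively. The value of $v$ winds once about $0$ along the first factor, and does not wind along loops in the second. Hence $Q_\pm$ is the product of a connected cover of $S^1$ with $S^{n-2}$. ∎

**Lemma 4.3.** *There is a bigon from $Q_+$ to $Q_-$ which meets $P$ only in its boundary, and which is transverse to $P$ there.*

**Proof.** Choose disjoint embedded arcs $\gamma_\pm\subset S^2$ from the circle $\{|v|=3\}\cap U_0$ to the circle $\{|v|=3\}\cap U_\pm$. Take them transverse to these circles, and with $|v|>3$ on their interiors. Put
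$$W_\pm=\Big\{\Big(w,\ r\frac{v(w)}{|v(w)|},\ 0\Big)\ \Big|\ w\in\gamma_\pm,\ \ 2\le r\le|v(w)|-1\Big\}.$$

On $W_\pm$ we have $|z|=r$ and $|\xi|=|v|-r$. Hence $W_+$ and $W_-$ are disjoint discs whose interiors miss $N_1\cup N_2$. Each has one side on $\partial N_1$ and one side on $\partial N_2$, and is transverse to both hypersurfaces.

Rounding $V$ removes the corner of $W_\pm$ over $U_0$. One corner $p_\pm\in Q_\pm$ remains. The boundary of $W_\pm$ is then the projection of an arc $\delta_\pm\subset K$, which runs from the upper preimage of $p_\pm$ to the lower preimage.

The set $\partial N_2\cap N_1$ is a tubular neighborhood of three circles in the $n$-manifold $\partial N_2$. Since $n\ge3$, its complement is connected. So we can join $\partial W_+$ to $\partial W_-$ by a thin embedded band in $\partial N_2-N_1$ which is otherwise disjoint from these curves.

Since $n\ge3$, the band can be given a half twist inside $\partial N_2$. We may therefore assume that one edge of the band joins the initial part of $\delta_+$ to the initial part of $\delta_-$. The other edge then joins their terminal parts.

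Form the boundary connected sum of $W_+$ and $W_-$ along this band. Push the interior of the band into the outer collar of $\partial N_2$, so that the resulting disc is transverse to $P$ along its boundary. Its corners are $p_+$ and $p_-$. One side joins their upper preimages, and the other joins their lower preimages. This is the required bigon. ∎

**Proof of Theorem 1.5.** A slight enlargement of the bigon of Lemma 4.3 is a slice as in Lemma 2.2 (ii). Spin the move which cancels its two crossings. We obtain a knot $K_m$, isotopic to $K$, with a projection $P_m$.

Only two embedded sheets take part in this move, so no triple points appear. In the singular point set, an $(n-1)$-ball is removed from each of $Q_+$ and $Q_-$, and a tube $S^{n-2}\times[0,1]$ is inserted. The new singular point set is thus $Q_+\sharp Q_-$. By Lemma 4.2 this proves (2).

There is now only one double component. So every lift of $P_m$ is isotopic to $K_m$ or to $K_m^*$. Lemma 4.1 gives (1) and (3), and shows that the knots $K_m$ are pairwise non-isotopic. ∎

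## Appendix. The proof of Theorem 1.6

A system of disjoint properly embedded discs in $\mathbb R^3\times(-\infty,t]$ is *trivial* if, up to isotopy relative to the boundary, it is obtained by pushing down disjoint discs embedded in $\mathbb R^3\times\{t\}$.

**Theorem (known; [6], [10]).** *Two trivial disc systems with the same boundary are isotopic relative to the boundary.*

**Proof of Theorem 1.6.** Let $f:S^2\to\mathbb R^3$ be the projection map of a 2-knot, and suppose that it has only double points. The preimage of the singular point set is a union of disjoint circles, which $f$ identifies in pairs.

Choose a Morse function $h$ on $S^2$ with distinct critical values and exactly one local maximum, such that the circles are components of pairwise different regular levels. To construct it, place the maximum off the circles and assign to the circles levels which decrease with nesting. Then extend over the planar regions between the circles using only saddles and minima.

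Since different circles have different levels, $h$ is a height function for $f$. We prove that $(f,h)$ is unknotted.

Put $G_t=\{h\le t\}$. For a regular value $t$ below the maximum, the set $\{h>t\}$ is connected, so $G_t$ is a union of discs. We claim that $(f,h)(G_t)$ is a trivial disc system. This holds when $G_t$ is empty. By isotopy extension, it is preserved as $t$ moves through regular values.

Let $s$ be a critical value, and suppose that the claim holds below $s$. Choose $t<s<t'$ so close to $s$ that $A=h^{-1}[t,t']$ contains none of the circles. Then $f$ embeds $A$, and $f(G_t)$ meets $f(A)$ only in $f(\partial G_t)$.

Remove a thin regular neighborhood of $f(A)$ from $\mathbb R^3$. In the remaining 3-manifold, $f(G_t)$ provides null-homotopies of disjoint simple closed curves on the boundary. By Dehn's lemma and an innermost circle argument, these curves bound disjoint embedded discs. Hence there is an embedding $e:G_{t'}\to\mathbb R^3$ which equals $f$ near $A$.

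The disc system $(e,h)(G_t)$ is trivial and has the same boundary as $(f,h)(G_t)$. By the quoted theorem, $(f,h)(G_{t'})$ is isotopic to $(e,h)(G_{t'})$ relative to the boundary.

If $s$ is not the maximum, the latter system is trivial, and the claim holds at $t'$. If $s$ is the maximum, we conclude that $(f,h)(S^2)$ is isotopic to the embedded sphere $e(S^2)\subset\mathbb R^3\times\{0\}$. This sphere bounds a 3-ball, so it is unknotted. ∎
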